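\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\bs}{\boldsymbol}
\begin{document}

\title{Bose-Einstein condensation of THz photons with Landau-quantized electrons\\ pumped by a thermal near field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the evanescent field of a hot polar surface can drive condensation of terahertz photons in a microcavity with Landau-quantized electrons. The far-field pumping proposed earlier is forbidden by Kohn's theorem for a parabolic band in the dipole approximation, while near-field pumping is allowed. We derive the kinetics for arbitrary electron-electron interaction and condensate amplitude, and obtain the photon chemical potential, number fluctuations and linewidth. With the idealized material model of the earlier proposal and a 10 nm gap, a single electron layer gives a pumping coefficient about a thousand times larger than the one reported there. The critical source temperature for a room-temperature lattice falls from 1300 K to about 410 K.
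\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Microcavity photons can undergo Bose-Einstein condensation when a medium lets them exchange energy faster than they are lost. This has been achieved in the visible and near infrared with dye solutions \cite{Klaers10} and quantum wells \cite{Schofield24,Pieczarka24}. If the pump is a hot body, the condensate operates as a heat engine. Toledo Tude \textit{et al.} \cite{Tude25} showed for dye cavities that the lowest possible threshold is that of the reversible three-level maser \cite{Scovil59}.

For the THz range, Maximov, Asriyan, Kurbakov and Lozovik \cite{Maximov24} proposed a cavity containing a two-dimensional electron gas (2DEG) in a magnetic field. In their scheme a blackbody photon becomes a condensate photon while lifting an electron by two Landau levels. For a lattice at 300 K they find that the source must be hotter than 1300 K even with perfect mirrors. They estimate an efficiency of 25\% (an earlier version \cite{Maximov23} quoted 40\%) and note that the threshold $Q$-factor is high. Thermalization and coherence are left open.

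There is a further difficulty. For a parabolic band and spin-conserving dipole coupling, the amplitude of this Raman process vanishes \cite{Wolff66,Yafet66}, as required by Kohn's theorem \cite{Kohn61}. Appendix \ref{app:couplings} shows why the cancellation is absent from Ref.~\cite{Maximov24}.

Here we keep the cavity and the electron gas, and pump them with the evanescent part of the thermal field. Near a polar crystal this field is intense and almost monochromatic \cite{Joulain05}. At small distances it also varies on the scale of the magnetic length, so Kohn's theorem does not apply to it. We obtain three results.
\begin{enumerate}
\item We find the transition rates of the condensate mode for any electron-electron interaction and any number of photons. For independent electrons the gain takes a closed form.
\item The pumping process drives the cavity modes toward a Bose-Einstein distribution. Above threshold, $g^{(2)}(0)-1$ and the linewidth of a single condensed mode vanish inversely with the sample area.
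\item With the electron parameters of Ref.~\cite{Maximov24} and a SiC emitter, the estimated critical temperature is 410 K, about 15\% above the reversible limit. At 1000 K the threshold $Q$ is a few thousand.
\end{enumerate}

Heat-driven gain has been proposed before in superlattices and coupled wells, where it relies on a local or full population inversion \cite{Sun01,Sandner12}. Ghosh \textit{et al.} \cite{Ghosh18} described an inversionless two-level model. Near-field heat has been considered as the pump of a laser-assisted atomic cycle \cite{Ding16}. Our calculation uses the center-of-mass separation and Bessel expansion of balance-equation transport theory \cite{Lei03}; the separation in a quantized cavity field appears in Ref.~\cite{Rokaj23}. To our knowledge, near-field thermal pumping of a photon condensate has not been treated.

We describe the device and its Hamiltonian in Sec.~\ref{sec:idea}. Section \ref{sec:kinetics} derives the kinetics and the stationary state. Section \ref{sec:analysis} gives the estimates and their limitations, and Sec.~\ref{sec:conclusion} concludes. Calculations are collected in Appendices \ref{app:couplings}--\ref{app:coherence}. We use Gaussian units with $k_B=1$.

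\section{The near-field THz source}\label{sec:idea}

\subsection{The underlying principle}

Consider a cavity of permittivity $\varepsilon$, split at the antinode of its THz mode by a vacuum gap of width $d$. One half is at the lattice temperature $T$ and carries a 2DEG on its face. The other half is heated to $T_{\rm BB}$ and coated with a polar film, also of thickness $d$. The film supports a surface phonon polariton of frequency $\omega_s$. The magnetic field $H$ is normal to the layers. We write $\omega_H=eH/m^*c$ and $l_H=(\hbar/m^*\omega_H)^{1/2}$, and take $d\sim l_H$.

A circularly polarized THz field of frequency $\omega_c$ moves all electrons along identical small circles. This motion has no effect on their coupling to a uniform pump. A pump with in-plane wave number $q\sim1/l_H$, however, appears phase modulated to the moving electrons and acquires sidebands at $\omega_s\pm\omega_c$. We tune the cavity to
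\begin{equation}\label{eq:resonance}
\omega_s=M\omega_H+\omega_c,\qquad M=1,2,\dots,
\end{equation}
with $\omega_c<\omega_H$, and keep $\omega_c$ and $2\omega_c$ away from multiples of $\omega_H$. Then the lower sideband is resonant with a cyclotron harmonic, while the carrier and the upper sideband fall between harmonics. The dominant process absorbs a surface polariton, raises an electron by $M$ levels and emits a THz photon. No electronic inversion is involved.

\subsection{Microscopic model}

For $N_e=n_eS$ electrons on an area $S$, the Hamiltonian is
\begin{align}\label{eq:H}
\hat H={}&\sum_{\xi=\pm}\hbar\omega_0\hat a_\xi^\dagger\hat a_\xi
+\sum_i\frac{(\hat{\bs\pi}_i+e\hat{\bs A}/c)^2}{2m^*}
+\sum_{i<j}V(\bs r_i{-}\bs r_j)\nonumber\\
&+\hat H_{\rm baths}+\sum_i\big[\hat\Phi_{\rm hot}(\bs r_i)+\hat\Phi_{\rm lat}(\bs r_i)\big].
\end{align}
Here $\hat{\bs\pi}_i$ is the kinetic momentum in the static field and $V$ is any isotropic pair interaction. The cavity field $\hat{\bs A}$ has bare frequency $\omega_0$ and is uniform over the layer. Spin is conserved and is not displayed.

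The potential $\hat\Phi_{\rm hot}$ is the thermal near field, and $\hat\Phi_{\rm lat}$ describes lattice phonons and disorder. Each is a homogeneous, isotropic bath with its own temperature $T_\Phi$. We define its spectral function $D''$, and the density response $\chi''$ of the interacting electrons, by
\begin{align}\label{eq:FDT}
\langle\hat\Phi\hat\Phi\rangle_{q,\Omega}&=2\hbar D''(q,\Omega)[1+n_{T_\Phi}(\Omega)],\nonumber\\
\langle\delta\hat n\,\delta\hat n\rangle_{q,\Omega}&=2\hbar\chi''(q,\Omega)[1+n_T(\Omega)].
\end{align}
The left sides are space-time Fourier transforms of correlation functions, and $n_T(\Omega)=(e^{\hbar\Omega/T}-1)^{-1}$. Both $D''$ and $\chi''$ are odd in $\Omega$.

The first line of Eq.~\eqref{eq:H} separates exactly into the relative motion and three collective oscillators (Appendix \ref{app:couplings}). Their frequencies solve
\begin{equation}\label{eq:dispersion}
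(\omega^2-\omega_0^2)(\omega-\omega_H)=\omega_p^2\omega,\qquad
\omega_p^2=\frac{4\pi n_ee^2\psi^2}{\varepsilon m^*},
\end{equation}
where $\psi$ is the normalized mode profile at the layer. The condensate mode $\hat c$ is the root $\omega_c\in(0,\omega_H)$, which rotates in the same sense as the electrons.

Each coordinate splits as $\bs r_i=\bs r_i'+\hat{\bs u}$. The part $\bs r_i'$ commutes with $\hat c$ and $\hat c^\dagger$, and
\begin{gather}
\hat u_x+i\hat u_y=u_1\hat c^\dagger,\qquad u_1^2=\frac{Z\hbar}{N_em^*\omega_c},\nonumber\\
\frac1Z=\frac{(\omega_H-\omega_c)^2}{\omega_p^2}+\frac{\omega_H}{2\omega_c}.\label{eq:Z}
\end{gather}
For $Z\ll1$ the mode is almost purely photonic. The electron density therefore factorizes:
\begin{equation}\label{eq:factor}
\sum_ie^{i\bs q\cdot\bs r_i}=e^{i\bs q\cdot\hat{\bs u}}\sum_ie^{i\bs q\cdot\bs r_i'} .
\end{equation}

So far the treatment is exact. We now use the Born-Markov approximation for $\hat\Phi$, take $N_e\gg1$, and assume that the lattice holds the relative motion at temperature $T$.

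\section{Kinetics}\label{sec:kinetics}

\subsection{Condensate mode}

Consider an event that adds $k$ photons to the mode and gives energy $\hbar\Omega$ to the relative motion. The bath supplies $\hbar(\Omega+k\omega_c)$. By Eqs.~\eqref{eq:FDT} and \eqref{eq:factor}, the golden rule gives
\begin{equation}\label{eq:W}
W_k(N_0)=S\!\int\!\frac{d^2q}{(2\pi)^2}\,
\big|\langle N_0{+}k|e^{i\bs q\cdot\hat{\bs u}}|N_0\rangle\big|^2\Lambda_q(k\omega_c),
\end{equation}
where each bath contributes
\begin{align}\label{eq:Lambda}
\Lambda_q(\omega)=\frac2\pi\int_{-\infty}^\infty\! d\Omega\;&\chi''(q,\Omega)\,D''(q,\Omega+\omega)\nonumber\\
&\times[1+n_T(\Omega)]\,n_{T_\Phi}(\Omega+\omega).
\end{align}
The substitution $\Omega\to-\Omega$ shows that $\Lambda_q(-\omega)$ is the same integral with the thermal factor $n_T(\Omega)[1+n_{T_\Phi}(\Omega+\omega)]$.

The orbit radius is $u=u_1\sqrt{N_0}$. For $qu\ll1$ only one-photon transitions change the occupation:
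\begin{gather}
W_1=\gamma_+(1+N_0),\qquad W_{-1}=\gamma_-N_0,\nonumber\\
\gamma_\pm=\frac{Z\hbar}{8\pi n_em^*\omega_c}\int_0^\infty\! dq\,q^3\Lambda_q(\pm\omega_c).\label{eq:gamma}
\end{gather}
Electron correlations enter only through $\chi''$. They can redistribute its weight but cannot remove it, since $\int_0^\infty\Omega\chi''d\Omega=\pi n_eq^2/2m^*$. We next evaluate the rates for independent nondegenerate electrons.

\subsubsection*{(i) Replenishment from the hot surface}

Let the film have the permittivity
\begin{equation}\label{eq:lorentz}
\varepsilon_h(\Omega)=\varepsilon_\infty+\frac{(\varepsilon_{\rm st}-\varepsilon_\infty)\omega_{\rm TO}^2}{\omega_{\rm TO}^2-\Omega^2-i\gamma\Omega}.
\end{equation}
Its surface mode has $\omega_s^2=\omega_{\rm TO}^2(\varepsilon_{\rm st}+1)/(\varepsilon_\infty+1)$. To leading order in $e^{-2qd}$, Appendix \ref{app:field} gives
\begin{gather}
D''_{\rm hot}=\frac{\pi^2e^2\beta\omega_s}{q}\,e^{-2qd}\mathcal L(\Omega),\label{eq:Dhot}\\
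\mathcal L(\Omega)=\frac2\pi\frac{\omega_s\gamma\Omega}{(\omega_s^2-\Omega^2)^2+\gamma^2\Omega^2},\nonumber\\
\beta=\frac{4\Delta f}{(\varepsilon+1)^2},\qquad
\Delta f=\frac2{\varepsilon_\infty+1}-\frac2{\varepsilon_{\rm st}+1}.\nonumber
\end{gather}

Set $\theta=\hbar\omega_H/T$, $p=\coth(\theta/2)$ and $x=q^2l_H^2/2$. The electron spectrum is (Appendix \ref{app:rates})
\begin{gather}
\chi''[1+n_T]=\frac{\pi n_e}{\hbar}\sum_{j=-\infty}^\infty P_j(x)\,g(\Omega-j\omega_H),\nonumber\\
P_j(x)=e^{j\theta/2-px}\,I_j\!\left(\frac{x}{\sinh(\theta/2)}\right).\label{eq:chi}
\end{gather}
For sharp levels $g$ is a delta function. Following Ref.~\cite{Maximov24}, we broaden it into a normalized Gaussian of standard deviation $\sigma$. Since $\hbar\sigma\ll T$, thermal factors are taken at the line centers.

Inserting Eqs.~\eqref{eq:Dhot} and \eqref{eq:chi} into Eq.~\eqref{eq:gamma}, we find for the hot bath
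\begin{equation}\label{eq:sum}
\gamma_+-\gamma_-=C\sum_jK_j\bar{\mathcal L}(\Omega_j)\big[n_j-e^{-j\theta}(1+n_j)\big].
\end{equation}
Here $\Omega_j=j\omega_H+\omega_c$, $n_j=n_{T_{\rm BB}}(\Omega_j)$, and $\bar{\mathcal L}$ is the convolution of $\mathcal L$ with $g$. With $b=2d/l_H$, the remaining factors are
\begin{gather}
C=\frac{\pi Z}{4}\,\frac{e^2\beta}{\hbar l_H}\,\frac{\omega_s\omega_H}{\omega_c},\nonumber\\
K_j=\int_0^\infty\! dy\,y^2P_j(y^2/2)\,e^{-by}.\label{eq:K}
\end{gather}

The resonant term $j=M$ has the form used in Ref.~\cite{Maximov24},
\begin{equation}
d_tN_0\big|_{\rm pump}=RN_{\rm res}(1+N_0)-r(1+N_{\rm res})N_0,
\end{equation}
with $N_{\rm res}=n_{T_{\rm BB}}(\omega_s)$ and the new coefficients
\begin{equation}\label{eq:R}
R=CK_M\bar{\mathcal L}(\omega_s),\qquad r=e^{-M\theta}R.
\end{equation}
The far-field coefficient of Ref.~\cite{Maximov24} contains the factor $(l_H\omega_H/c)^2\sim10^{-6}$. Equation \eqref{eq:R} has no such factor, because the pump couples electrostatically.

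\subsubsection*{(ii) Absorption by the emitter}

The terms $j\ne M$ in Eq.~\eqref{eq:sum} are off resonance. We discard the positive ones and collect the negative ones into a loss rate $\varkappa_{\rm side}=\zeta RN_{\rm res}$. The coefficient $\zeta$ is estimated in Appendix \ref{app:rates}. The film also absorbs THz photons directly, at the rate
\begin{equation}\label{eq:film}
\varkappa_{\rm film}=\omega_c\psi^2d\;{\rm Im}\,\varepsilon_h(\omega_c)/\varepsilon .
\end{equation}
Both losses are intrinsic to our scheme, so we retain them even for perfect mirrors.

\subsubsection*{(iii) Lattice-assisted absorption}

Equation \eqref{eq:gamma} with $T_\Phi=T$ always gives a net loss. To estimate it, we attribute the entire zero-field scattering rate $1/\tau$ to short-range elastic scatterers. The nearest cyclotron harmonic then contributes (Appendix \ref{app:rates})
\begin{equation}\label{eq:loss}
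\varkappa_{\rm loss}=\frac Z\tau\,\frac{\omega_H^2}{\omega_c}\,g(\omega_H-\omega_c).
\end{equation}
The total internal loss is $\varkappa_0=\varkappa_{\rm side}+\varkappa_{\rm film}+\varkappa_{\rm loss}$.

\subsection{The pumping reservoir and thermalization}

The hot body restores the surface modes to equilibrium at the rate $\gamma$, so $N_{\rm res}$ is fixed by $T_{\rm BB}$. This reservoir imposes a chemical potential on the cavity photons, whatever the form of $\chi''$.

Take a mode of frequency $\omega$ within the gain line, and let $\Omega'=\Omega+\omega$ be the frequency of the pump quantum. The integrands of $\Lambda_q(\omega)$ and $\Lambda_q(-\omega)$ have the ratio
\begin{equation}
e^{\hbar\Omega/T-\hbar\Omega'/T_{\rm BB}}
=\exp\frac{\hbar\Omega'(1-T/T_{\rm BB})-\hbar\omega}{T}.
\end{equation}
Both integrands are nonnegative. Hence, for a pump band $|\Omega'-\omega_s|\le\delta$,
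\begin{equation}\label{eq:mu}
\frac{\gamma_+}{\gamma_-}=e^{(\mu-\hbar\omega)/T},\qquad
\mu=\hbar\omega_s\Big(1-\frac T{T_{\rm BB}}\Big),
\end{equation}
with a relative error in $\mu$ of at most $\delta/\omega_s$.

The ratio does not involve $Z$. It therefore also holds for other transverse modes, which are uniform on the scale $l_H$ and to which Eq.~\eqref{eq:gamma} applies locally. For a narrow pump band and negligible competing losses, all modes in the gain line relax to
\begin{equation}\label{eq:BE}
N(\omega)=\frac{\gamma_+}{\gamma_--\gamma_+}=\frac1{e^{(\hbar\omega-\mu)/T}-1}.
\end{equation}
Equation \eqref{eq:mu} thus plays the role of the Kennard-Stepanov relation of a dye \cite{Kirton13}.

As $T_{\rm BB}$ increases, $\mu$ reaches the lowest of these modes first. This happens at
\begin{equation}\label{eq:Trev}
T_{\rm rev}=\frac{\omega_s}{\omega_s-\omega_c}\,T,
\end{equation}
which is the reversible threshold of Refs.~\cite{Scovil59,Tude25}. At this temperature $\omega_c/\omega_s$ equals the Carnot efficiency, so no one-to-one conversion between these frequencies can start earlier.

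\subsection{Stationary state and coherence}

From here on we consider a single high-$Q$ mode. For comparison with Ref.~\cite{Maximov24} we adopt its convention $\varkappa_{\rm mirror}=\omega_c/2\pi Q$; the usual quality factor is $2\pi Q$. The occupation grows if
\begin{equation}\label{eq:G}
G\equiv RN_{\rm res}-r(1+N_{\rm res})-\varkappa_0>\varkappa_{\rm mirror}.
\end{equation}
Thus $Q_{\rm min}=\omega_c/2\pi G$, and the threshold temperature is determined by
\begin{equation}\label{eq:threshold}
N_{\rm res}=\frac{r+\varkappa_{\rm film}+\varkappa_{\rm loss}+\varkappa_{\rm mirror}}{(1-\zeta)R-r}.
\end{equation}
Its limit for $Q\to\infty$ is the critical temperature $T_{\rm BB}^{\rm crit}$.

For $N_0\gg1$ the squared matrix element in Eq.~\eqref{eq:W} becomes $J_k^2(qu)$. Writing $\varkappa=\varkappa_{\rm mirror}+\varkappa_{\rm film}$, we obtain $d_tN_0=[\mathcal G(u)-\varkappa]N_0$, where
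\begin{align}\label{eq:nonlinear}
\mathcal G(u)=\frac{Z\hbar}{n_em^*\omega_cu^2}&\sum_{k\ge1}k\int\!\frac{d^2q}{(2\pi)^2}J_k^2(qu)\nonumber\\
&\times\big[\Lambda_q(k\omega_c)-\Lambda_q(-k\omega_c)\big].
\end{align}
This includes both baths and all multiphoton processes.

Dropping the negative terms and using $J_k^2\le1$ gives $\mathcal G\le{\rm const}/u^2$. The sum converges because the thermal factors suppress $\Lambda_q(k\omega_c)$ exponentially at large $k$. Above threshold $\mathcal G(0)>\varkappa$, so the amplitude grows until it reaches the first root $u_*$ of $\mathcal G=\varkappa$. Since $\mathcal G$ does not depend on $S$, the occupation is macroscopic:
\begin{equation}\label{eq:Nstar}
N_*=\frac{n_em^*\omega_cu_*^2}{Z\hbar}\,S .
\end{equation}

Assume the generic case of a simple root, so that $\lambda=-u_*\mathcal G'(u_*)/2>0$. Define
\begin{equation}
\mathcal B=\sum_kk^2W_k(N_*)+\varkappa(2N_{\rm th}+1)N_*,
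\end{equation}
where $N_{\rm th}$ is the mean thermal occupation of the channels contained in $\varkappa$. To leading order in $1/S$, Appendix \ref{app:coherence} gives the intensity correlation and the full linewidth on this branch:
\begin{align}
g^{(2)}(0)&=1+\frac1{N_*}\Big(\frac{\mathcal B}{2\lambda N_*}-1\Big),\label{eq:g2}\\
\Delta\omega&=D_\varphi+\Big(\frac{d\,\delta\omega}{dN_0}\Big)^2\frac{\mathcal B}{\lambda^2}.\label{eq:width}
\end{align}
Here $\delta\omega$ is the frequency shift induced by the baths, and
\begin{align}\label{eq:Dphi}
D_\varphi={}&\frac{S}{4N_*^2}\sum_k\int\!\frac{d^2q}{(2\pi)^2}\big[qu_*J_k'(qu_*)\big]^2\Lambda_q(k\omega_c)\nonumber\\
&+\frac{\varkappa(2N_{\rm th}+1)}{4N_*}.
\end{align}

The quantities $N_*$ and $\mathcal B$ are proportional to $S$, whereas $\lambda$ and $\delta\omega$ depend only on the orbit radius. Both $g^{(2)}(0)-1$ and $\Delta\omega$ therefore scale as $1/S$. Although the reservoir is not depleted, the Bessel saturation prevents the large grand-canonical fluctuations known from dye cavities \cite{Klaers12}.

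\section{Estimating the characteristics of the emitter}\label{sec:analysis}

\subsection{Device engineering}

We use the InSb model of Ref.~\cite{Maximov24}: $m^*=0.015m_e$, $\varepsilon=15.2$, $T=300$ K and mobility $7.8\times10^4$ cm$^2$/V\,s. This gives $\hbar/\tau=0.99$ meV. Since both levels of a transition are broadened, we take $\hbar\sigma=\sqrt2\,\hbar/\tau=1.4$ meV.

We set $\omega_H$ equal to the optical phonon frequency of 6 THz, so that $\hbar\omega_H=24.8$ meV and $H=3.2$ T. The phonon-assisted absorption lines then coincide with the cyclotron harmonics, and the lattice cools the electrons resonantly. For $d=10$ nm we have $l_H=14.3$ nm, $b=1.40$, $\theta=0.959$ and $p=2.24$.

There is one electron layer, with $n_e=1/2\pi l_H^2=7.8\times10^{10}$ cm$^{-2}$. Its lowest level has occupancy about 0.3 per spin. Fermi statistics would move only about 6\% of the electrons relative to the Boltzmann distribution.

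For an ideal half-wave cavity, $\psi^2=2\sqrt\varepsilon\,\omega_c/\pi c$. Then $\omega_p^2=4\alpha\omega_H\omega_c/\pi\sqrt\varepsilon$, where $\alpha$ is the fine-structure constant.

We consider two coatings, with one-oscillator parameters representative of SiC \cite{Joulain05} and ZnS. For both we take $\hbar\gamma=1.4$ meV, more than twice the room-temperature value for SiC. The peak of the convolved line is
\begin{equation}
\bar{\mathcal L}(\omega_s)=\frac{e^{\gamma^2/8\sigma^2}}{\sqrt{2\pi}\,\sigma}\,
{\rm erfc}\frac{\gamma}{\sqrt8\,\sigma}=0.199\,\frac{\hbar}{\rm meV}.
\end{equation}
For $K_M$ we use the lower bound \eqref{eq:lower}. Table \ref{tab} lists the resulting values.

\begin{table}[t]
\caption{Parameters and estimates for the two coatings. The last four rows refer to $T_{\rm BB}=1000$ K.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & SiC & ZnS\\ \hline
$\varepsilon_\infty$, $\varepsilon_{\rm st}$ & 6.7, 10.0 & 5.1, 8.3\\
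$\hbar\omega_{\rm TO}$, $\hbar\omega_s$ (meV) & 98.3, 117.5 & 34.0, 42.0\\
$M$ & 4 & 1\\
$\hbar\omega_c$ (meV) & 18.3 & 17.2\\
$\omega_c/2\pi$ (THz) & 4.42 & 4.16\\
$e^2\beta/l_H$ (meV) & 0.120 & 0.173\\
$Z$ & 0.0252 & 0.0174\\
$K_M$ (lower bound) & 0.040 & 0.091\\
$R$ ($\mu$s$^{-1}$) & 4500 & 3900\\
$r/R$ & 0.0216 & 0.383\\
$\varkappa_{\rm film}$, $\varkappa_{\rm loss}$ ($\mu$s$^{-1}$) & 40, 7.5 & 450, 0.1\\
$\zeta$ & 0.10 & 0.05\\
$T_{\rm rev}$ (K) & 355 & 508\\
$T_{\rm BB}^{\rm crit}$ (K) & 410 & 640\\ \hline
$N_{\rm res}$ & 0.344 & 1.59\\
$G$ ($\mu$s$^{-1}$) & 1210 & 1570\\
$Q_{\rm min}$ & $3.6\times10^3$ & $2.6\times10^3$\\
$\eta$ & 13\% & 28\%\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Operating regimes}

Both coatings give a condensate well below 1300 K, where Ref.~\cite{Maximov24} finds none for any $Q$.

To compare finite cavities, we use the parameter set given with Fig.~7 of that work: $R=4.4$, $r=1.8$ and $\varkappa_0=8.3$ $\mu$s$^{-1}$, with condensate and pump energies of 6.6 and 32.9 meV. Our $R$ is about $10^3$ times larger. Even with a 3000 K source, those rates give $G=9.1$ $\mu$s$^{-1}$ and $Q_{\rm min}=1.8\times10^5$. Our $Q_{\rm min}$ at 1000 K is 50 to 70 times smaller. Conversely, at $Q=1.8\times10^5$ the SiC device reaches threshold at 430 K.

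The critical temperature is insensitive to small additional losses. Adding the whole $\varkappa_0$ of Ref.~\cite{Maximov24}, which includes scattering to satellite modes, raises it by less than 10 K.

At $T_{\rm BB}^{\rm crit}$ the reabsorption rate $r(1+N_{\rm res})$ exceeds $\varkappa_0$ by a factor of 1.6 for SiC and 4.5 for ZnS. These examples therefore approach the distribution \eqref{eq:BE} only partially. Equations \eqref{eq:G}--\eqref{eq:Dphi} do not assume thermalization.

\subsection{Device performance}

As in Ref.~\cite{Maximov24}, we define the efficiency relative to the net energy absorbed in the resonant channel. Just above threshold $\varkappa_{\rm mirror}\simeq G$, so
\begin{equation}
\eta=\frac{\omega_c}{\omega_s}\,\frac{G}{G+\varkappa_0}.
\end{equation}
The ZnS coating gives 28\%. The reduction in threshold can thus be obtained without losing efficiency relative to the 25\% of Ref.~\cite{Maximov24}. Both figures are upper bounds, since they omit heat that bypasses the resonant channel.

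The output power is $\hbar\omega_c\varkappa_{\rm mirror}N_*$. Take SiC at 1000 K with $S=10^{-3}$ cm$^2$, and choose $Q$ slightly above threshold so that $u_*=0.1\,l_H$. Then $N_*\approx2\times10^7$ and the power is about 0.08 mW.

These estimates describe an idealized device, with the following limitations.
\begin{enumerate}
\item Heat transfer between plates has been measured across gaps below 10 nm \cite{Salihoglu20}, but maintaining such a gap in a heated THz cavity would be difficult. We also took the 2DEG to be thin and located at the surface. A buried layer adds its depth to $d$ in Eq.~\eqref{eq:Dhot}, and $K_M$ falls at least as fast as $d^{-3}$ at large $d$.
\item Like Ref.~\cite{Maximov24}, we assume equidistant levels with Gaussian tails. At 1000 K the device tolerates an additional electron friction rate at $\omega_c$ of up to $G/Z$, which is 3--6\% of $1/\tau$. It would not tolerate a full Drude background. Real InSb is nonparabolic, and we have not shown that it meets this condition.
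\item The numbers use the independent-electron $\chi''$. The mean-field shift of the resonance is $4\pi e^2n_e(P_M-P_{-M})/[(\varepsilon+1)q]$. It is below 1 meV for SiC and reaches about 2.5 meV for ZnS, where $H$ would need retuning. Collisional broadening is not included.
\item Dielectric absorption in the host and the mirrors must be counted in $Q$. It also reduces the useful output.
\end{enumerate}

\section{Conclusions}\label{sec:conclusion}

A thermal near field gives Landau-quantized electrons an inversionless THz gain that a uniform pump cannot provide in a parabolic band. The condensate kinetics is determined by the density response of the electrons and the spectrum of the hot surface. In the limit of a narrow pump line and small losses, the photons acquire a Bose-Einstein distribution and condense at the reversible threshold. Above threshold, the relative number fluctuations and the linewidth of the condensed mode vanish with increasing area.

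Within the material model of Ref.~\cite{Maximov24}, the estimated critical source temperature falls from 1300 K to about 410 K, with absorption by the emitter included. Evaluating $\chi''$ for a real heterostructure and treating the competition between transverse modes above threshold remain open.

\appendix

\section{Couplings}\label{app:couplings}

\subsection{Separation of the collective motion}

Let $\hat{\bs\Pi}=\sum_i\hat{\bs\pi}_i$, so that $[\hat\Pi_x,\hat\Pi_y]=-i\hbar N_em^*\omega_H$. The kinetic energy equals
\begin{equation}
\frac{(\hat{\bs\Pi}+N_ee\hat{\bs A}/c)^2}{2N_em^*}+\sum_i\frac{(\hat{\bs\pi}_i-\hat{\bs\Pi}/N_e)^2}{2m^*}.
\end{equation}
The second term and the pair interaction commute with $\hat{\bs\Pi}$ and with the photon operators. The first term and the field energy form a quadratic Hamiltonian for three oscillators.

Define $\hat{\bs U}=\hat{\bs\Pi}\times\bs e_z/N_em^*\omega_H$. Then $[\hat U_\alpha,\hat\Pi_\beta]=i\hbar\delta_{\alpha\beta}$, so $\bs r_i-\hat{\bs U}$ commutes with all three oscillators. Let $\hat{\bs u}$ be the part of $\hat{\bs U}$ that belongs to the condensate mode. It commutes with $\bs r_i'=\bs r_i-\hat{\bs u}$, which proves Eq.~\eqref{eq:factor}.

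For $U=U_x+iU_y$ and $A=A_x+iA_y$, the equations of motion are
\begin{equation}
\ddot U-i\omega_H\dot U=\frac{e\dot A}{m^*c},\qquad
\ddot A+\omega_0^2A=-\frac{m^*c}{e}\omega_p^2\dot U .
\end{equation}
Setting $U=ue^{i\omega t}$ gives $A=i(m^*c/e)(\omega-\omega_H)U$ and Eq.~\eqref{eq:dispersion}. The energy of this solution is
\begin{equation}
\frac{N_em^*u^2}{2}\Big[\omega^2+\frac{(\omega-\omega_H)^2(\omega^2+\omega_0^2)}{\omega_p^2}\Big].
\end{equation}
Eliminating $\omega_0$ by Eq.~\eqref{eq:dispersion} turns this into $N_em^*\omega^2u^2/Z$. Equating it to $\hbar\omega_cN_0$ yields Eq.~\eqref{eq:Z}.

The operator $e^{i\bs q\cdot\hat{\bs u}}$ displaces the mode by an amplitude $z=qu_1/2$. For $k\ge0$ its matrix element is, up to a phase independent of $N_0$,
\begin{equation}\label{eq:laguerre}
\sqrt{\frac{N_0!}{(N_0+k)!}}\;z^ke^{-z^2/2}L_{N_0}^{(k)}(z^2).
\end{equation}
For $k=1$ and $qu\ll1$ this is $z\sqrt{N_0+1}$, which gives Eq.~\eqref{eq:gamma}. For $N_0\to\infty$ at fixed $u$ it tends to $J_k(qu)$.

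The other two oscillators remain below threshold in our examples. One lies on the cyclotron absorption peak. The other rotates against the electrons, and its $Z$ is smaller by a factor of about $(\omega_H+\omega_c)^2/(\omega_H-\omega_c)^2\gtrsim30$. Their displacements are $O(N_e^{-1/2})$. Consequently, the density built from $\bs r_i'$ has the correlation function \eqref{eq:FDT} as $N_e\to\infty$.

\subsection{Cancellation for a far-field pump}

In the dipole approximation, pump modes only add to $\hat{\bs A}$. The collective Hamiltonian remains quadratic and decoupled from the relative motion, so no inelastic scattering occurs.

In perturbation theory, the two time orderings for the transition $n\to n+2$ pass through level $n+1$ with the same matrix elements. For a pump frequency $\omega_{\rm res}=\omega_c+2\omega_H$, their sum is proportional to
\begin{equation}
\frac1{\omega_{\rm res}-\omega_H}-\frac1{\omega_c+\omega_H}=0 .
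\end{equation}
In Eq.~(1) of Ref.~\cite{Maximov24}, every photon vertex reverses the electron spin. The two orderings then belong to different spin states, and Eq.~(7) there adds their probabilities. The coupling constants, however, are derived from the orbital interaction, which conserves spin. A nonzero far-field amplitude requires effects such as nonparabolicity or finite photon momentum \cite{Wolff66,Yafet66}.

\section{The thermal near field}\label{app:field}

Since $q\gg\sqrt\varepsilon\,\omega_s/c$, retardation is negligible. Set $E=e^{-2qd}$ and
\begin{equation*}
f=\frac{\varepsilon-1}{\varepsilon+1},\qquad
f_h=\frac{\varepsilon_h-1}{\varepsilon_h+1},\qquad
f'=\frac{\varepsilon-\varepsilon_h}{\varepsilon+\varepsilon_h}.
\end{equation*}
The coated half has the image coefficient $F=(f_h+f'E)/(1+f_hf'E)$. Summing the images in the gap, the interaction between two charges in the electron plane is
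\begin{equation*}
\frac{2\pi e^2}{q}(1-f)\frac{1-EF}{1-fEF}.
\end{equation*}
By the fluctuation-dissipation theorem, $D''_{\rm hot}$ is minus its imaginary part:
\begin{equation}\label{eq:Dexact}
D''_{\rm hot}=\frac{2\pi e^2}{q}(1-f)^2E\;{\rm Im}\frac{F}{1-fEF}.
\end{equation}
Equation \eqref{eq:lorentz} gives ${\rm Im}f_h=(\pi/2)\Delta f\,\omega_s\mathcal L$. The leading order in $E$ is therefore Eq.~\eqref{eq:Dhot}.

The gain comes mainly from $ql_H\approx1$--$3$, where $E$ is of order 0.1. The next order is
\begin{equation}
\frac F{1-fEF}=f_h+E\big[f'+(f-f')f_h^2\big]+O(E^2).
\end{equation}
At the surface resonance $f'=1/f$, so reflections in the gap and in the film nearly cancel. The line shifts by $0.13E\Delta f\,\omega_s$ and its weight falls by a fraction of about $0.7E$. We neglect these corrections, of order 10\%, in $R$.

The pole of $f'$ produces a weak second line at the buried interface, where $\varepsilon_h=-\varepsilon$. It has the form \eqref{eq:Dhot} with its own frequency and with $\Delta f$ replaced by
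\begin{equation*}
2\varepsilon E\,(f^{-2}-1)\Big[\frac1{\varepsilon+\varepsilon_\infty}-\frac1{\varepsilon+\varepsilon_{\rm st}}\Big].
\end{equation*}
This line lies at 105.5 meV for SiC and 36.6 meV for ZnS. Its weights relative to the main line are $0.63E$ and $0.47E$. We include it in the losses, because it is close to an absorbing sideband.

\section{Calculation details for the kinetic rates}\label{app:rates}

\subsection*{Electronic degrees of freedom}

The guiding center of a free electron is conserved, and its cyclotron coordinate is a thermal oscillator with $\bar n=n_T(\omega_H)$. The density correlation function per electron is therefore
\begin{equation*}
\exp\big\{-x[(\bar n+1)(1-e^{-i\omega_Ht})+\bar n(1-e^{i\omega_Ht})]\big\}.
\end{equation*}
Its Fourier coefficients are the $P_j$ of Eq.~\eqref{eq:chi}. They obey $P_{-j}=e^{-j\theta}P_j$, and hence $K_{-j}=e^{-j\theta}K_j$.

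For $j\ge0$, the Laplace transform of $I_j$ gives
\begin{equation}\label{eq:laplace}
\int_0^\infty\! e^{-vx}P_j\,dx=\frac1s\Big(\frac{p+1}{p+v+s}\Big)^j,
\end{equation}
where $s=(1+2pv+v^2)^{1/2}$. Differentiating or integrating with respect to $v$, we obtain
\begin{gather}
\int xP_j\,dx=p+j,\qquad \int\frac{P_j}{x}\,dx=\frac1j\quad(j\ge1),\nonumber\\
\int\frac{P_j}{x^2}\,dx=\frac{p+j}{j(j^2-1)}\quad(j\ge2).\label{eq:moments}
\end{gather}

\subsection*{(i) Replenishment from the hot surface}

Write $K_j=\int x\phi(x)P_j\,dx$, with $\phi=2e^{-by}/y$ and $y=\sqrt{2x}$. The function $\ln\phi$ is convex in $x$, so it lies above its tangent at any point $x_0=y_0^2/2$. That tangent has slope $-v$, where $v=b/y_0+1/y_0^2$. The derivative of Eq.~\eqref{eq:laplace} then gives
\begin{equation}\label{eq:lower}
K_j\ge\frac{2e^{(1-by_0)/2}}{y_0}\Big(\frac{p+1}{p+v+s}\Big)^j\,\frac{p+v+js}{s^3}.
\end{equation}
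Choosing $y_0=2.5$ gives $v=0.720$, $s=2.179$ and $K_4>0.040$. Choosing $y_0=1.6$ gives $v=1.266$, $s=2.877$ and $K_1>0.091$.

\subsection*{(ii) Absorption by the emitter}

We bound $K_j=\int ye^{-by}P_j\,dx$ by maximizing $xye^{-by}$ and using Eq.~\eqref{eq:moments}:
\begin{equation}\label{eq:upper}
K_j\le\frac{27\exp(-3)}{2jb^3}<\frac{0.25}{j}\qquad(j\ge1).
\end{equation}
Similarly, $K_0\le\exp(-1)/b<0.27$. For the interface line $b$ is doubled. Maximizing $x^2ye^{-2by}$ bounds its integral by $0.031(p+j)/[j(j^2-1)]$.

We insert these upper bounds into the negative terms of Eq.~\eqref{eq:sum} and use the lower bound for $K_M$. The main absorbing sideband is $j=-5$ for SiC, with $\hbar|\Omega_j|=105.7$ meV. For ZnS it is $j=-2$, with $\hbar|\Omega_j|=32.4$ meV. The contributions to $\zeta$ from this sideband, through each of the two lines, and from all other $j$ are
\begin{center}
\begin{tabular}{lccc}
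\hline
 & surface line & interface line & other $j$\\ \hline
SiC, 410 K & 0.012 & 0.034 & 0.036\\
SiC, 1000 K & 0.012 & 0.034 & 0.015\\
ZnS, 640 K & 0.019 & 0.012 & 0.013\\
ZnS, 1000 K & 0.019 & 0.013 & 0.011\\ \hline
\end{tabular}
\end{center}
We round the totals up to $\zeta=0.10$ for SiC and $\zeta=0.05$ for ZnS.

\subsection*{(iii) Lattice-assisted absorption}

Static white noise with $\langle\Phi(\bs r)\Phi(0)\rangle=w\delta(\bs r)$ has $1/\tau=m^*w/\hbar^3$. In Eq.~\eqref{eq:Lambda} it corresponds to $D''n_{T_\Phi}=(\pi w/\hbar)\delta(\Omega+\omega)$. Keeping the first harmonic,
\begin{equation*}
\Lambda_q(-\omega_c)-\Lambda_q(\omega_c)=\frac{2\pi n_ew}{\hbar^2}(1-e^{-\theta})P_1\,g(\omega_H-\omega_c).
\end{equation*}
Equation \eqref{eq:moments} gives $\int q^3P_1\,dq=2(p+1)/l_H^4$. Since $(1-e^{-\theta})(p+1)=2$, substitution into Eq.~\eqref{eq:gamma} yields Eq.~\eqref{eq:loss}.

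\section{Fluctuations of the condensate}\label{app:coherence}

The phase of the matrix element \eqref{eq:laguerre} contains $e^{-ik\varphi}$, where $\varphi$ is the direction of $\bs q$. Averaging over $\varphi$ removes the interference between different $k$. The master equation for $\hat\varrho$ thus has jump operators, labeled by $\nu$, that shift the photon number $N$ by a definite $k_\nu$ with real amplitudes $\ell_\nu(N)$. For $N\gg1$, the bath amplitudes are proportional to $J_k(qu_1\sqrt N)$. Those of the linear losses are $\sqrt{\varkappa(N_{\rm th}+1)N}$ and $\sqrt{\varkappa N_{\rm th}N}$.

The diagonal elements obey a jump process with rates $\ell_\nu^2$. The total rate for each $k$ is $S$ times a function of $N/S$, so the system-size expansion applies \cite{vanKampen}. To leading order, $\delta N=N-N_*$ is an Ornstein-Uhlenbeck process with drift $-\lambda\,\delta N$ and noise strength $\mathcal B$:
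\begin{equation}\label{eq:OU}
\langle\delta N(t)\,\delta N(0)\rangle=\frac{\mathcal B}{2\lambda}e^{-\lambda|t|}.
\end{equation}
Equation \eqref{eq:g2} follows from $g^{(2)}(0)=1+(\langle\delta N^2\rangle-N_*)/N_*^2$.

By the quantum regression theorem, the field correlation is governed by $X_N=\varrho_{N,N+1}$. Set $w_\nu(N)=\ell_\nu(N)\ell_\nu(N+1)$. In the rotating frame,
\begin{align}\label{eq:offdiag}
\dot X_N={}&\sum_\nu\big[w_\nu(N-k_\nu)X_{N-k_\nu}-w_\nu(N)X_N\big]\nonumber\\
&-\big[D_\varphi/2-i\,\delta\omega(N)\big]X_N,
\end{align}
where $D_\varphi=\sum_\nu[\ell_\nu(N+1)-\ell_\nu(N)]^2$. Replacing the difference by a derivative at $N_*$ gives Eq.~\eqref{eq:Dphi}. The second-order energy shift of level $N$ is $S$ times a function of $u$. Its derivative $\hbar\,\delta\omega$ therefore depends on $N$ only through $u$.

To leading order $w_\nu=\ell_\nu^2$, so the first line of Eq.~\eqref{eq:offdiag} is the same jump process as before. Along each trajectory, the second line supplies the factor $\exp(-D_\varphi t/2+i\int\delta\omega\,dt)$. We linearize $\delta\omega$ in $\delta N$ and average with Eq.~\eqref{eq:OU}:
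\begin{equation*}
-\ln|g^{(1)}(t)|=\frac{D_\varphi t}2+\Big(\frac{d\,\delta\omega}{dN}\Big)^2\frac{\mathcal B}{2\lambda^3}\big(\lambda t-1+e^{-\lambda t}\big).
\end{equation*}
For $t\gg1/\lambda$ the decay is exponential, and the spectrum is a Lorentzian with the full width \eqref{eq:width}. The second term is the analog of Henry's amplitude-phase broadening \cite{Henry82}.

\begin{thebibliography}{99}
\bibitem{Klaers10} J. Klaers, J. Schmitt, F. Vewinger, and M. Weitz, Nature \textbf{468}, 545 (2010).
\bibitem{Schofield24} R. C. Schofield \textit{et al.}, Nat. Photon. \textbf{18}, 1083 (2024).
\bibitem{Pieczarka24} M. Pieczarka \textit{et al.}, Nat. Photon. \textbf{18}, 1090 (2024).
\bibitem{Tude25} L. Toledo Tude, E. Haughton, and P. R. Eastham, arXiv:2507.19128.
\bibitem{Scovil59} H. E. D. Scovil and E. O. Schulz-DuBois, Phys. Rev. Lett. \textbf{2}, 262 (1959).
\bibitem{Maximov24} T. V. Maximov, N. A. Asriyan, I. L. Kurbakov, and Yu. E. Lozovik, arXiv:2412.18352.
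\bibitem{Maximov23} T. V. Maximov, I. V. Bondarev, I. L. Kurbakov, and Yu. E. Lozovik, arXiv:2304.02174.
\bibitem{Wolff66} P. A. Wolff, Phys. Rev. Lett. \textbf{16}, 225 (1966).
\bibitem{Yafet66} Y. Yafet, Phys. Rev. \textbf{152}, 858 (1966).
\bibitem{Kohn61} W. Kohn, Phys. Rev. \textbf{123}, 1242 (1961).
\bibitem{Joulain05} K. Joulain, J.-P. Mulet, F. Marquier, R. Carminati, and J.-J. Greffet, Surf. Sci. Rep. \textbf{57}, 59 (2005).
\bibitem{Sun01} G. Sun and R. A. Soref, Appl. Phys. Lett. \textbf{78}, 3520 (2001).
\bibitem{Sandner12} K. Sandner and H. Ritsch, Phys. Rev. Lett. \textbf{109}, 193601 (2012).
\bibitem{Ghosh18} A. Ghosh \textit{et al.}, Proc. Natl. Acad. Sci. USA \textbf{115}, 9941 (2018); arXiv:1712.08936.
\bibitem{Ding16} D. Ding, T. Kim, and A. J. Minnich, Phys. Rev. B \textbf{93}, 081402 (2016); arXiv:1504.01851.
\bibitem{Lei03} X. L. Lei and S. Y. Liu, Phys. Rev. Lett. \textbf{91}, 226805 (2003).
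\bibitem{Rokaj23} V. Rokaj \textit{et al.}, Phys. Rev. Lett. \textbf{131}, 196602 (2023).
\bibitem{Kirton13} P. Kirton and J. Keeling, Phys. Rev. Lett. \textbf{111}, 100404 (2013).
\bibitem{Klaers12} J. Klaers, J. Schmitt, T. Damm, F. Vewinger, and M. Weitz, Phys. Rev. Lett. \textbf{108}, 160403 (2012).
\bibitem{Salihoglu20} H. Salihoglu \textit{et al.}, Nano Lett. \textbf{20}, 6091 (2020).
\bibitem{vanKampen} N. G. van Kampen, \textit{Stochastic Processes in Physics and Chemistry}, 3rd ed. (Elsevier, Amsterdam, 2007), Chap. X.
\bibitem{Henry82} C. H. Henry, IEEE J. Quantum Electron. \textbf{18}, 259 (1982).
\end{thebibliography}

\end{document}
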